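\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\Cw}{\mathscr{C}_{\mathrm w}}
\newcommand{\Cs}{\mathscr{C}_{\mathrm s}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}

\title{The Gaussian Interference Channel with Jammers: Capacity Within Half a Bit and the Suboptimality of White-Noise Jamming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-user Gaussian interference channel with power-limited jammers that know the code but not the messages. Hosseinigoki and Kosut showed that Han--Kobayashi rates, computed with the jamming power added to the noise, are achievable under an extra condition on the power split. We remove this condition and extend the bound to time sharing. This determines the capacity region within half a bit, and exactly under strong interference, whenever each user is received with more power than its jammer. We then ask whether such jammers are exactly equivalent to white Gaussian noise, as they are on a single link. They are not. A new outer bound gives the limiting rate tradeoffs under adversarial and under white jamming in a low-power regime, and the two differ for every positive jamming power at the first receiver. The capacity region can even fail to be convex. Finally, the equivalence holds exactly once the two transmitters share $2\log_2 n$ random bits, which the receivers need not know.
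\end{abstract}

\section{Introduction}

A jammer that knows the code can shape its signal to the code, and so it might be more harmful than noise of equal power. On a single Gaussian link it is not, provided that it is weaker than the transmitter. This paper examines how much of that conclusion survives on the two-user Gaussian interference channel (GIC).

\subsection{Prior Work}

The Gaussian arbitrarily varying channel (AVC) was solved for random codes by Hughes and Narayan \cite{HN}, and for deterministic codes by Csisz\'ar and Narayan \cite{CN}. For the GIC without jammers, the Han--Kobayashi inner bound \cite{Han} with Gaussian inputs is exact under strong interference \cite{Han,Sato} and is always within half a bit of capacity \cite{ETW}.

Hosseinigoki and Kosut \cite{HK} combined the two models. Let $S_i$, $I_i$ and $J_i$ be the received powers of the signal, the interference and the jammer at receiver $i$, and let $\alpha_i$ be the private fraction of the power of user $i$. They showed that $S_i\le J_i$ forces the rate of user $i$ to be zero. For $S_i>J_i$ they achieved the Han--Kobayashi rates for noise variances $1+J_i$, subject to
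\begin{equation}\label{eq:old}
\alpha_iS_i+(1-\alpha_j)I_i>J_i,\qquad (i,j)=(1,2),(2,1).
\end{equation}
They left open whether \eqref{eq:old} can be dropped and whether the half-bit theorem holds in general. We know of no later work that settles either question.

For the constrained multiple-access AVC, Gubner and Hughes \cite{GH} showed that the capacity region can be nonconvex. Pereg and Steinberg \cite{PS} determined the deterministic-code region of that channel. Our inner bound treats time sharing as these two papers do. List decoding for Gaussian AVCs is studied in \cite{HKlist,Zhang}, and list decodability was used to prove unique decodability against oblivious adversaries by Langberg \cite{Langberg}. Random rotations \cite{HN,Lapidoth} and the reduction of shared randomness to $O(\log n)$ bits \cite{Ahlswede,SG} are standard tools that we also use.

Our converse works near a corner point of the GIC, where time sharing is known to improve the Han--Kobayashi rates \cite{Costa}. Polyanskiy and Wu \cite{PW} introduced Talagrand's inequality to establish this corner point, and Gohari and Nair \cite{GN} sharpened the outer bound near it with an auxiliary receiver. We use both ideas. Those results bound rates. To construct an attack we also need to locate the subspace in which a code carries its information.

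\subsection{Main Results}

We prove an inner bound that does not require \eqref{eq:old} and that allows time sharing. The half-bit theorem follows for all channels with $S_i>J_i$. The proof first builds a code whose decoding list is short for every received vector. It then discards most of the messages at random, at no cost in rate, to obtain unique decoding.

The strongest statement one could hope for is that the capacity region equals that of the ordinary GIC with noise variances $1+J_i$. We disprove this. A weak user that operates close to its single-user capacity confines most of the other user's information to a fixed subspace, and a jammer can concentrate its power there. We also show that the statement becomes true when the transmitters share a short secret seed.

Section~\ref{sec:model} gives the model and Section~\ref{sec:results} the theorems. Section~\ref{sec:disc} derives their consequences. The outer and inner bounds are proved in Sections~\ref{sec:outer} and~\ref{sec:inner}, and Section~\ref{sec:concl} concludes. Three lemmas are proved in the appendices.

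\emph{Notation:} Vectors in $\RR^n$ and matrices are bold, and $[K]=\{1,\dots,K\}$. Rates are in nats, $C(x)=\frac12\ln(1+x)$, and half a bit equals $C(1)$. We write $|x|^+=\max\{x,0\}$. A statement involving $i$ and $j$ is meant for both $(i,j)=(1,2)$ and $(2,1)$. \emph{Exponentially small} means at most $e^{-\kappa n}$ for some $\kappa>0$ and all large $n$, uniformly in any fixed vectors involved.

\section{Problem Statement}\label{sec:model}

After normalization, the model of \cite{HK} is
\begin{equation}
\bv Y_i=\sqrt{S_i}\,\bv X_i+b_i\bv X_j+\bv W_i+\bv V_i,\qquad b_i^2=I_i,
\end{equation}
where $\|\bv X_i\|^2\le n$, $\|\bv W_i\|^2\le nJ_i$, and $\bv V_i\sim\mathcal N(\bv 0,\bv I_n)$. Any number of jammers can be reduced to this case \cite[Sec.~II-A]{HK}. The two messages are independent and uniform, and the encoders and decoders are deterministic. The error probability is averaged over the messages and maximized over the jamming vectors. The capacity region $\CC$ is the closure of the set of rate pairs that are achievable with vanishing error probability.

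We compare $\CC$ with two other regions.
\begin{itemize}
\item $\Cw$ is the capacity region under white jamming, $\bv W_i\sim\mathcal N(\bv 0,J_i\bv I_n)$. It is that of the ordinary GIC with parameters $S_i'=S_i/(1+J_i)$ and $I_i'=I_i/(1+J_i)$. In particular, it is convex.
\item $\Cs$ is defined like $\CC$, except that both encoders observe a seed that is uniform on $[n^2]$ and independent of the messages. The decoders and the jammers do not observe the seed. The error probability is also averaged over it.
\end{itemize}
We have $\CC\subseteq\Cs\subseteq\Cw$; see Lemma~\ref{lem:gauss} below.

\section{Main Results}\label{sec:results}

\begin{theorem}[Outer Bound]\label{thm:outer}
Assume $0<S_2\le1$ and $I_2>0$. Let $(R_1,R_2)\in\CC$ and $\eta=C(S_2)-R_2$. If $t,\theta\in(0,1)$ satisfy
\begin{equation}\label{eq:cond}
R_2>tC(\theta S_2)+(1-t)C\Big(\frac{(1-t\theta)S_2}{1-t}\Big),
\end{equation}
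then for every $\gamma\ge1$,
\begin{equation}\label{eq:outer}
R_1\le tC\Big(\frac{S_1}{t+J_1}\Big)+\frac{(\gamma+1)I_2}{2}
+\frac{S_1}{2\theta}\Big(\frac{12\eta}{S_2I_2}+S_2+\frac{4}{\gamma S_2}\sqrt{\frac{\eta}{I_2}}\Big).
\end{equation}
The same holds for $\Cw$, with $J_1$ replaced by $tJ_1$ in \eqref{eq:outer}.
\end{theorem}

For the inner bound, let $Q$ be a time-sharing variable on a finite set, with probabilities $\lambda_q>0$. Let $c_i(q),p_i(q)\ge0$ be common and private powers with $\E[c_i(Q)+p_i(Q)]\le1$. For a function $A(q)\ge0$, define
\begin{equation}
\Gamma_i(A)=\min_{\nu\ge0:\ \E\nu(Q)\le J_i}\ \E\, C\Big(\frac{A(Q)}{1+I_ip_j(Q)+\nu(Q)}\Big).
\end{equation}

\begin{theorem}[Inner Bound]\label{thm:inner}
Assume $S_i>J_i$ for $i=1,2$. Then $(R_{1c}+R_{1p},R_{2c}+R_{2p})\in\CC$ whenever the four rates are nonnegative and
\begin{equation}\label{eq:inner}
\begin{aligned}
R_{ip}&\le\Gamma_i(S_ip_i), &
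R_{ip}+R_{ic}&\le\Gamma_i(S_ip_i+S_ic_i),\\
R_{ip}+R_{jc}&\le\Gamma_i(S_ip_i+I_ic_j),\quad &
R_{ip}+R_{ic}+R_{jc}&\le\Gamma_i(S_ip_i+S_ic_i+I_ic_j).
\end{aligned}
\end{equation}
\end{theorem}

Take $Q$ constant, $p_i=\alpha_i$ and $c_i=1-\alpha_i$, and call the four right sides of \eqref{eq:inner} $a_i,d_i,e_i,g_i$, in the order written. The Han--Kobayashi region $\mathscr R_{\rm HK}$ for the parameters $S_i',I_i'$ is the union over $\alpha_1,\alpha_2\in[0,1]$ of the sets of nonnegative pairs with
\begin{equation}\label{eq:poly}
R_i\le d_i,\quad R_1+R_2\le g_i+a_j,\quad R_1+R_2\le e_1+e_2,\quad 2R_i+R_j\le g_i+a_i+e_j.
\end{equation}
Let $\mathscr R_o$ be the region \eqref{eq:poly} with $a_i,d_i,e_i,g_i$ replaced by
\begin{equation}\label{eq:etw}
C\Big(\frac{S_i'}{1+I_j'}\Big),\qquad C(S_i'),\qquad C\Big(I_i'+\frac{S_i'}{1+I_j'}\Big),\qquad C(S_i'+I_i').
\end{equation}
It is known that $\Cw\subseteq\mathscr R_o$ \cite{ETW}, \cite[Sec.~6.7]{EK}.

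\begin{corollary}[Half-Bit Theorem]\label{cor:half}
Assume $S_i>J_i$ for $i=1,2$. Then $\mathscr R_{\rm HK}\subseteq\CC\subseteq\mathscr R_o$, and $(R_1,R_2)\in\mathscr R_o$ implies $(|R_1-C(1)|^+,|R_2-C(1)|^+)\in\CC$. If $I_1'\ge S_2'$ and $I_2'\ge S_1'$, then $\CC=\Cw$.
\end{corollary}

\begin{theorem}[White Jamming Is Suboptimal]\label{thm:sep}
\emph{(a)} Fix $S_1>J_1>0$ and $t\in(0,1)$. Let $I_2\to0$, $S_2/I_2\to0$ and $J_2/S_2\to0$, with $I_1$ arbitrary. Put $R_2^*=(1-t)C\big(S_2/(1-t+J_2)\big)$. Then
\begin{align}
\max\{R_1:(R_1,R_2^*)\in\CC\}&\to tC\Big(\frac{S_1}{t+J_1}\Big),\label{eq:lim1}\\
\max\{R_1:(R_1,R_2^*)\in\Cw\}&\to tC\Big(\frac{S_1}{t+tJ_1}\Big).\label{eq:lim2}
\end{align}
In particular, $\CC\ne\Cw$ once $I_2$, $S_2/I_2$ and $J_2/S_2$ are small enough.

\emph{(b)} Let $I_1=J_2=0$ and $I_2=J_1=1$. For every sufficiently large $S_1$, the region $\CC$ is nonconvex for all sufficiently small $S_2>0$.
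\end{theorem}

\begin{theorem}[Shared Seed]\label{thm:seed}
If $S_i>J_i$ for $i=1,2$, then $\Cs=\Cw$.
\end{theorem}

\section{Discussion and a Numerical Example}\label{sec:disc}

\subsection{The Half-Bit Theorem}

We derive Corollary~\ref{cor:half}. With $Q$ constant, Fourier--Motzkin elimination in \eqref{eq:inner} gives \eqref{eq:poly} together with the constraints $R_i\le a_i+e_j$. These disappear in the union, by the following argument of \cite{CMGE}. Suppose that \eqref{eq:poly} holds and $R_1>a_1+e_2$. Then
\[
R_1+R_2\le g_1,\qquad R_2\le g_2-e_2\le C\Big(\frac{S_2'}{1+I_2'}\Big).
\]
Hence \eqref{eq:inner} holds with $\alpha_1=1$, the same $\alpha_2$, and $R_{1c}=R_{2p}=0$. The other case is symmetric, so $\mathscr R_{\rm HK}\subseteq\CC$.

Now take $\alpha_i=1/(1+I_j')$, as in \cite{ETW}. Since $1+\alpha_jI_i'\le2$, each of $a_i,d_i,e_i,g_i$ is at least its counterpart in \eqref{eq:etw} minus $C(1)$. This proves the half-bit claim when both rates are at least $C(1)$. Otherwise, use the pairs $(C(S_1'),0)$ and $(0,C(S_2'))$, which Theorem~\ref{thm:inner} achieves. Under strong interference, $\Cw$ is the region \eqref{eq:inner} with $\alpha_1=\alpha_2=0$ \cite{Han,Sato}. This completes the proof.

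The loss caused by \eqref{eq:old} is unbounded. Take $I_1=0$ and $S_1=2J_1>0$. Then \eqref{eq:old} forces $\alpha_1>1/2$, so the inner bound of \cite{HK} allows only $R_2<C(S_2'/(1+I_2'/2))$. This tends to zero as $I_2\to\infty$. For large $I_2$, however, Theorem~\ref{thm:inner} with $\alpha_1=0$ and $\alpha_2=1$ achieves $(C(S_1'),C(S_2'))$.

\subsection{Time Division}

Give user 1 a fraction $t$ of the time and user 2 the rest, with all power private. Theorem~\ref{thm:inner} yields
\begin{equation}\label{eq:tdm}
\Big(tC\Big(\frac{S_1}{t+J_1}\Big),\ (1-t)C\Big(\frac{S_2}{1-t+J_2}\Big)\Big)\in\CC.
\end{equation}
In $\Cw$ the same scheme achieves \eqref{eq:tdm} with $J_1,J_2$ replaced by $tJ_1,(1-t)J_2$. This gives the lower bounds in Theorem~\ref{thm:sep}(a).

For the upper bounds, expand \eqref{eq:cond} for fixed $t,\theta$ as $S_2\to0$. It reads
\begin{equation}\label{eq:cond2}
\eta<\frac{S_2^2}{4}\cdot\frac{t(1-\theta)^2}{1-t}+O(S_2^3).
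\end{equation}
At $R_2=R_2^*$ we have $\eta=\frac14S_2^2\big(\frac t{1-t}+o(1)\big)$. So for any $t'\in(t,1)$ and a small enough fixed $\theta$, condition \eqref{eq:cond} eventually holds with $t'$ in place of $t$. With $\gamma=I_2^{-3/4}$, the terms after the first in \eqref{eq:outer} total $O(I_2^{1/4}+S_2/I_2)$, which tends to zero. Letting $t'\downarrow t$ proves Theorem~\ref{thm:sep}(a).

The ratio of the limits \eqref{eq:lim2} and \eqref{eq:lim1} is unbounded. With $S_1=2J_1\to\infty$ it tends to $C(2/t)/C(2)$, and $t$ may be arbitrarily small.

For a concrete separation, let $S_1=2$, $J_1=1$, $I_2=10^{-10}$, $S_2=10^{-13}$ and $J_2=0$. At $R_2=\frac34C(4S_2/3)$, time division achieves $R_1=\frac14C(4)>0.201$ in $\Cw$. Theorem~\ref{thm:outer} with $t=2/5$, $\theta=1/4$ and $\gamma=10^8$ gives $R_1<0.192$ in $\CC$. We have not optimized these values.

\section{Proof of Outer Bound}\label{sec:outer}

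We first check that the jammers may use Gaussian vectors.

\begin{lemma}\label{lem:gauss}
Let $f(\bv w)$ be the probability of an event determined by the messages and $\bv Y_i$, when $\bv W_i=\bv w$. Then
\begin{equation}\label{eq:shift}
f(\bv w')\le e^{\|\bv w'-\bv w\|^2/2}\sqrt{f(\bv w)}.
\end{equation}
A sequence of codes with vanishing error probability, with or without a seed, retains this property when $\bv W_i\sim\mathcal N(\bv 0,\bv\Sigma)$, provided that $\tr\bv\Sigma\le nJ_i$ and $\|\bv\Sigma\|_{\rm op}\le\sigma^2$ for a constant $\sigma$.
\end{lemma}
\begin{IEEEproof}
The likelihood ratio of $\mathcal N(\bv w',\bv I_n)$ to $\mathcal N(\bv w,\bv I_n)$ has second moment $e^{\|\bv w'-\bv w\|^2}$, so Cauchy--Schwarz gives \eqref{eq:shift}. By Gaussian concentration, $\|\bv W_i\|\le\sqrt{nJ_i}+c$ except with probability $e^{-c^2/2\sigma^2}$. If the worst-case error is $P_e$, the error under Gaussian jamming is therefore at most $e^{-c^2/2\sigma^2}+e^{c^2/2}\sqrt{P_e}$. Let $n\to\infty$ and then $c\to\infty$.
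\end{IEEEproof}

Taking $\bv\Sigma=J_i\bv I_n$ and fixing the best value of the seed gives $\Cs\subseteq\Cw$.

Let $\bv X$ be a finitely supported random vector and let $\bv Z$ be an independent standard Gaussian vector. Define
\[
\bv M(\gamma)=\E\,\mathrm{Cov}(\bv X\mid\sqrt\gamma\,\bv X+\bv Z),\qquad
\mu(\gamma)=\tfrac1n\tr\bv M(\gamma),\qquad
\mathcal I(\gamma)=\tfrac1nI(\bv X;\sqrt\gamma\,\bv X+\bv Z).
\]
The matrix $\bv M(\gamma)$ is nonincreasing in $\gamma$ and satisfies $\bv M(\gamma)\preceq\bv I_n/\gamma$. The I-MMSE identity \cite{GSV} states that $\mathcal I'=\mu/2$.

The next lemma, proved in Appendix~\ref{app:key}, is the main step. It says that if a weak signal $\bv B$ is received at nearly its full rate, then $\bv X$ can be estimated accurately in the directions that $\bv B$ occupies.

\begin{lemma}\label{lem:key}
Let $\bv B$ be finitely supported and independent of $(\bv X,\bv Z)$, with $\E\|\bv B\|^2\le n\eps$ and $0<\eps\le1$. Let $\bv K_B=\E\,\bv B\bv B^{\mathsf T}$. If $I(\bv B;\bv X+\bv B+\bv Z)\ge n(C(\eps)-\bar\eta)$, then for every $\gamma\ge1$,
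\begin{equation}\label{eq:key}
\frac1n\tr\big(\bv K_B\bv M(\gamma)\big)\le12\bar\eta+\eps\big[\mu(\gamma)-\mu(\gamma+\eps)\big]+\frac4\gamma\sqrt{\bar\eta\,\mu(\gamma)}.
\end{equation}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:outer}}

Take codes with vanishing error probability whose rates tend to $(R_1,R_2)$. Put $\eps=S_2$, $\bv X=b_2\bv X_1$ and $\bv B=\sqrt{S_2}\,\bv X_2$, so that $\mu\le I_2$. With jammer 2 silent, Fano's inequality gives
\[
nR_2-o(n)\le I(\bv B;\bv X+\bv B+\bv V_2)\le\tfrac12\ln\det(\bv I_n+\bv K_B).
\]
Thus Lemma~\ref{lem:key} applies with any $\bar\eta>\eta$, for large $n$.

\emph{The subspace.} Let $\mathcal E$ be spanned by eigenvectors for the $\lfloor tn\rfloor$ smallest eigenvalues of $\bv K_B$. We claim that for large $n$ all the other eigenvalues are at least $\theta\eps$. Otherwise a fraction $t_n=(\lfloor tn\rfloor+1)/n$ of the eigenvalues has mean $a<\theta\eps$, and Jensen's inequality gives
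\[
R_2-o(1)\le t_nC(a)+(1-t_n)C\Big(\frac{\eps-t_na}{1-t_n}\Big).
\]
The right side increases with $a\in[0,\eps]$, so this contradicts \eqref{eq:cond}.

Let $\bv\Pi$ be the orthogonal projection onto $\mathcal E$, and put $\mu_\perp(\gamma)=\frac1n\tr\big((\bv I_n-\bv\Pi)\bv M(\gamma)\big)$. Since $\bv K_B\succeq\theta\eps(\bv I_n-\bv\Pi)$, Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:A}
\theta\mu_\perp(\gamma)\le\frac{12\bar\eta}{\eps}+\mu(\gamma)-\mu(\gamma+\eps)+\frac4{\gamma\eps}\sqrt{\bar\eta\,\mu(\gamma)},\qquad\gamma\ge1.
\end{equation}

\emph{The attack.} Jammer 1 sends $\bv W_1\sim\mathcal N(\bv 0,(J_1/t)\bv\Pi)$, as Lemma~\ref{lem:gauss} permits. Give receiver 1 the codeword $\bv X_2$ and the observation $\bv H=\sqrt\gamma\,\bv X+\bv Z'$, where $\bv Z'$ is independent standard Gaussian noise. Fano's inequality gives
\[
nR_1-o(n)\le n\mathcal I(\gamma)+h(\sqrt{S_1}\,\bv X_1+\bv W_1+\bv V_1\mid\bv H)-h(\bv W_1+\bv V_1).
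\]
The expected conditional covariance of $\sqrt{S_1}\,\bv X_1$ given $\bv H$ is $(S_1/I_2)\bv M(\gamma)$. Apply the Gaussian maximum-entropy bound to each coordinate in the eigenbasis of $\bv K_B$. Then use Jensen's inequality on $\mathcal E$ and $C(x)\le x/2$ on $\mathcal E^\perp$. We obtain
\begin{equation}\label{eq:B}
R_1\le\mathcal I(\gamma)+tC\Big(\frac{S_1}{t+J_1}\cdot\frac{\mu(\gamma)-\mu_\perp(\gamma)}{I_2}\Big)+\frac{S_1}{2I_2}\mu_\perp(\gamma)+o(1).
\end{equation}

For every interval $D\subseteq[1,\infty)$, telescoping gives
\begin{equation}\label{eq:tel}
\int_D\big[\mu(u)-\mu(u+\eps)\big]\,du\le\eps I_2.
\end{equation}
Integrate \eqref{eq:A} over $[\gamma,\gamma+1]$. As $\mu_\perp$ is nonincreasing,
\[
\theta\mu_\perp(\gamma+1)\le\frac{12\bar\eta}{\eps}+\eps I_2+\frac4{\gamma\eps}\sqrt{\bar\eta I_2}.
\]
Substitute this in \eqref{eq:B} at $\gamma+1$, and use $\mathcal I(\gamma+1)\le(\gamma+1)I_2/2$ and $\mu\le I_2$. Letting $n\to\infty$ and $\bar\eta\downarrow\eta$ gives \eqref{eq:outer}.

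For $\Cw$, the bound at receiver 2 still holds by data processing. The noise variance on $\mathcal E$ is now $1+J_1$ instead of $1+J_1/t$, and the rest of the proof is unchanged. \hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:sep}(b)}

Write $S=S_1$, $\tau=1/S$ and $\eps=S_2$. Constants in $O(1)$ terms are absolute, and those in $O(\eps)$ terms may depend on $S$.

Theorem~\ref{thm:inner} with $\alpha_1=0$ and $\alpha_2=1$ achieves $(C(1/(1+\eps)),C(\eps))$. Combine this point, with weight $1-18\tau$, and the point \eqref{eq:tdm} for $t=1/20$, with weight $18\tau$. The resulting pair has
\begin{equation}\label{eq:chord}
\eta=\Big(\frac{18}{19}+O(\eps)\Big)\frac{\tau\eps^2}4,\qquad
R_1\ge C(1)+\tau\Big(\frac9{20}\ln S-O(1)\Big)-O(\eps).
\end{equation}

Suppose that this pair lies in $\CC$. Take $\bar\eta=\tau\eps^2/4$, $\theta=1/10$ and $t=5\tau/4$. By \eqref{eq:cond2}, condition \eqref{eq:cond} holds for small $\eps$, so \eqref{eq:A} and \eqref{eq:B} apply. Since $\bv M(\gamma)\preceq\bv I_n/\gamma$, we have $\mu\le\mu_\perp+t/\gamma$. Hence
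\[
\frac{20}\gamma\sqrt{\tau\mu}\le\frac{\mu_\perp}2+\frac{200\tau}{\gamma^2}+\frac{23\tau}{\gamma^{3/2}},
\]
and \eqref{eq:A} gives
\[
\mu_\perp(\gamma)\le450\tau\gamma^{-3/2}+20\big[\mu(\gamma)-\mu(\gamma+\eps)\big]+60\tau\eps.
\]
Let $\gamma_0=1+S^{2/3}$. Integrating over $[1,\gamma_0]$ and over $[\gamma_0-1,\gamma_0]$, and using \eqref{eq:tel}, we get
\[
\int_1^{\gamma_0}\mu_\perp\le900\tau+O(\eps),\qquad\mu_\perp(\gamma_0)\le\frac{450\tau}S+O(\eps).
\]
Since $\mathcal I(1)\le C(1)$, the I-MMSE identity gives $\mathcal I(\gamma_0)\le C(1)+\frac t2\ln\gamma_0+450\tau+O(\eps)$. The second term of \eqref{eq:B} is at most $tC(St)\le\tau$. Therefore \eqref{eq:B} at $\gamma_0$ yields
\[
R_1\le C(1)+\tau\Big(\frac5{12}\ln S+O(1)\Big)+O(\eps).
\]
As $5/12<9/20$, this contradicts \eqref{eq:chord} when $S$ is large and $\eps$ is then small. \hfill\IEEEQED

\section{Proof of Inner Bound}\label{sec:inner}

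Theorems~\ref{thm:inner} and~\ref{thm:seed} rest on two lemmas, proved in Appendices~\ref{app:spread} and~\ref{app:prune}. The first says that no vector correlates with many words of a random codebook.

\begin{lemma}\label{lem:spread}
Fix $R,v,\delta>0$. Let $\bv x(1),\dots,\bv x(N)$ be independent, with $N\ge e^{nR}$ and $\E e^{\ip{\bv x(u)}{\bv z}}\le e^{v\|\bv z\|^2/2}$ for all $u$ and $\bv z$. There is $\kappa>0$ such that, with probability tending to one, every $\bv z$ with $\|\bv z\|^2\le n$ satisfies
\[
\big|\{u:|\ip{\bv x(u)}{\bv z}|>\delta n\}\big|\le2Ne^{-\kappa n}.
\]
\end{lemma}

The second turns list decoding into unique decoding. It is the only place where $S_i>J_i$ is used. Put
\[
\delta_0=\min_i\frac{\sqrt{S_i}-\sqrt{J_i}}{4(1+\sqrt{S_i}+\sqrt{I_i}+\sqrt{J_i})},\qquad
\mathcal W_i=\{\bv w\in n^{-1}\mathbb Z^n:\|\bv w\|^2\le nJ_i\}.
\]
Note that $|\mathcal W_i|\le e^{O(n\ln n)}$.

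\begin{lemma}\label{lem:prune}
Assume $S_i>J_i$ and $R_i>0$ for $i=1,2$, and let $K=1$ or $K=n^2$. Suppose that for all large $n$ there are sets $\mathcal U_i$ of size $e^{nR_i+o(n)}$, codewords $\bv x_i(k,u)$ for $k\in[K]$ and $u\in\mathcal U_i$, and lists $\mathcal L_i(\bv y)\subseteq\mathcal U_i$ of size at most $L$ for every $\bv y$, where $L$ is polynomial in $n$. Let $U_i$ be independent and uniform on $\mathcal U_i$, and let $\bv X_i=\bv x_i(k,U_i)$. Suppose that for some $\kappa>0$:
\begin{enumerate}
\item[(a)] all but a fraction $e^{-\kappa n}$ of the $u\in\mathcal U_i$ satisfy $(1-\delta_0)n\le\|\bv x_i(k,u)\|^2\le n$ for every $k$;
\item[(b)] $\PP\{|\ip{\bv X_i}{\bv z}|>\delta_0n\}\le e^{-\kappa n}$ for every $k$ and every $\bv z$ with $\|\bv z\|^2\le n$;
\item[(c)] for each jamming vector $\bv w\in\mathcal W_i$, we have $\PP\{U_i\notin\mathcal L_i(\bv Y_i)\}\le e^{-\kappa n}$ for all but $o(K)$ values of $k$, uniformly in $\bv w$.
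\end{enumerate}
Then $(R_1,R_2)\in\CC$ if $K=1$, and $(R_1,R_2)\in\Cs$ if $K=n^2$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:inner}}

The right sides of \eqref{eq:inner} are continuous in the powers and nondecreasing in $c_1,c_2$. So we may raise $c_i$ until all the power is used, and then perturb the powers so that $p_i>0$ and $1-\delta_0<\E[c_i(Q)+p_i(Q)]<1$. All the right sides are now positive. Since $\CC$ is closed, we may also assume that the four rates are positive and that each inequality holds with slack more than $2\beta$, for some $\beta>0$. We verify Lemma~\ref{lem:prune} with $K=1$.

\emph{Codebook generation:} Divide the block into slots of lengths $n\lambda_q+O(1)$. For a positive function $A(q)$, let $\varphi_A$ be the density of a centered Gaussian vector with independent coordinates, of variance $A(q)$ in slot $q$. Draw independent Gaussian codewords $\bv x_{ic}(m_{ic})$ and $\bv x_{ip}(m_{ic},m_{ip})$ with variance profiles $c_i$ and $p_i$, where $m_{ic}\in[\lceil e^{nR_{ic}}\rceil]$ and $m_{ip}\in[\lceil e^{nR_{ip}}\rceil]$. The set $\mathcal U_i$ consists of the pairs $(m_{ic},m_{ip})$, and user $i$ sends $\bv x_{ic}+\bv x_{ip}$.

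Fix a small $\delta>0$. With probability tending to one, the codebooks are such that each of the following fails with exponentially small probability over uniform messages:
\begin{enumerate}
\item[(i)] in every slot, the four selected codewords have squared norms within $\delta n$ of their nominal values, and pairwise inner products at most $\delta n$ in magnitude;
\item[(ii)] for any fixed $\bv z$ with $\|\bv z\|^2\le n$, in every slot, their inner products with $\bv z$ are at most $\delta n$ in magnitude.
\end{enumerate}
Here (i) follows from Gaussian tail bounds and Markov's inequality, and (ii) from Lemma~\ref{lem:spread}. For small $\delta$ they imply (a) and (b).

\emph{List decoding:} At receiver $i$, a triple $(m_{ic},m_{ip},m_{jc})$ determines three layers
\[
\bv z_1=\sqrt{S_i}\,\bv x_{ip}(m_{ic},m_{ip}),\qquad\bv z_2=\sqrt{S_i}\,\bv x_{ic}(m_{ic}),\qquad\bv z_3=b_i\bv x_{jc}(m_{jc}).
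\]
Their variance profiles are $S_ip_i$, $S_ic_i$, $I_ic_j$, and their rates are $R_{ip}$, $R_{ic}$, $R_{jc}$. For $T\subseteq\{1,2,3\}$, let $\bv z_T$, $A_T$ and $r_T$ be the sums over $T$ of the layers, the profiles and the rates. Our assumption is that $r_T+2\beta<\Gamma_i(A_T)$ for the four sets $T$ that contain $1$.

A \emph{noise profile} is a function $N=1+I_ip_j+\nu$, where each $n\lambda_q\nu(q)$ is a nonnegative integer and $\E\nu(Q)\le J_i$. There are polynomially many noise profiles.

The decoder rounds $\bv y$ to $\hat{\bv y}\in n^{-1}\mathbb Z^n$, and outputs the empty list if $\|\hat{\bv y}\|>n$. Otherwise it \emph{accepts} a triple if some noise profile $N$ satisfies
\begin{equation}\label{eq:accept}
\frac{\varphi_N(\hat{\bv y}-\bv z_{T^c}-\bv z_T)}{\varphi_{N+A_T}(\hat{\bv y}-\bv z_{T^c})}\ge e^{n(r_T+\beta)}\qquad\text{for all }T\ni1.
\end{equation}
The list $\mathcal L_i(\bv y)$ consists of the pairs $(m_{ic},m_{ip})$ that occur in accepted triples.

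\emph{The true message is listed:} Fix $\bv w\in\mathcal W_i$, and let $n\lambda_q\nu(q)$ be the integer part of the energy of $\bv w$ in slot $q$. For the transmitted triple, $\bv r=\hat{\bv y}-\bv z_1-\bv z_2-\bv z_3$ is within $n^{-1/2}$ of $b_i\bv x_{jp}+\bv w+\bv V_i$. We use (i), (ii) and Gaussian tail bounds for $\bv V_i$. Outside an event of exponentially small probability, $\|\hat{\bv y}\|\le n$, and the energies of $\bv r$ and $\bv r+\bv z_T$ in slot $q$ are
\[
n\lambda_qN(q)+O(\delta n)\qquad\text{and}\qquad n\lambda_q\big(N(q)+A_T(q)\big)+O(\delta n).
\]
The logarithm of the ratio in \eqref{eq:accept} is then at least
\[
n\,\E\, C\big(A_T(Q)/N(Q)\big)-O(\delta n)\ge n\Gamma_i(A_T)-O(\delta n).
\]
For small $\delta$ the triple is accepted. This proves (c).

\emph{Every list is short:} For $T\ni1$, a \emph{$T$-fan} is a set of $n$ triples that have the same index in each layer outside $T$ and pairwise distinct indices in each layer in $T$. The index of layer 1 is the pair $(m_{ic},m_{ip})$. There are at most $e^{n^2r_T+O(n)}$ such fans.

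Fix $\hat{\bv y}$ and a $T$-fan, and condition on the layers outside $T$. The $n$ triples are then accepted independently. For each of them and each $N$, the ratio in \eqref{eq:accept} has mean one, because $\varphi_N*\varphi_{A_T}=\varphi_{N+A_T}$. By Markov's inequality, each triple is accepted with probability at most $n^{O(1)}e^{-n(r_T+\beta)}$. There are $e^{O(n\ln n)}$ possible $\hat{\bv y}$. So the probability that some $\hat{\bv y}$ accepts a whole fan is at most $e^{-\beta n^2+O(n\ln n)}$. Fix codebooks that satisfy (i) and (ii) and for which this happens at neither receiver.

Given $\hat{\bv y}$, take a maximal family of accepted triples with distinct $m_{ic}$ and distinct $m_{jc}$. It has fewer than $n$ members, since no $\{1,2,3\}$-fan is accepted. Every accepted triple shares $m_{ic}$ or $m_{jc}$ with a member. Each $m_{jc}$ occurs with fewer than $n$ values of $m_{ic}$, since no $\{1,2\}$-fan is accepted. So at most $n+n^2$ values of $m_{ic}$ occur.

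For each such value, the same argument with $\{1,3\}$-fans and $\{1\}$-fans leaves at most $n+n^2$ values of $m_{ip}$. Hence $|\mathcal L_i(\bv y)|\le4n^4$ for every $\bv y$, and Lemma~\ref{lem:prune} completes the proof. \hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:seed}}

We already have $\Cs\subseteq\Cw$. For the reverse inclusion, it suffices to treat positive rates $(R_1,R_2)$ that are strictly smaller than those of some achievable pair in $\Cw$.

\emph{A code for white jamming:} Take a good code of length $\ell$ for that larger pair. Let $\boldsymbol\xi_i\in\RR^{\ell+1}$ be a uniformly chosen codeword of user $i$, minus its mean, followed by an independent symmetric two-valued symbol chosen so that $\E\|\boldsymbol\xi_i\|^2=\ell$. For large $\ell$ we have $\ell/(\ell+1)>1-\delta_0$. By Fano's inequality, for large $\ell$ the mutual information between $\boldsymbol\xi_i$ and the output of receiver $i$ under white jamming also exceeds $(\ell+1)R_i$.

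Fix $\ell$. Draw codewords $\bv x_i(u)$ at rate $R_i$ by concatenating independent copies of $\boldsymbol\xi_i$ and filling any leftover coordinates with zeros. The blocks are bounded and centered, so Hoeffding's inequality and Lemma~\ref{lem:spread} apply. The random coding error exponent is positive at rates below the mutual information. Using Markov's inequality, we can therefore fix codebooks that satisfy (a) and (b) and have error probability at most $e^{-\kappa n}$ under white jamming.

For $t\in n^{-1}\mathbb Z\cap[0,J_i]$, let $\phi_{i,t}$ be the optimal decoder for total noise variance $1+t$. Its error probability is also at most $e^{-\kappa n}$, since the receiver could add noise. Let $f_i(\bv w)$ be the probability that none of these decoders is correct when $\bv W_i=\bv w$. For a standard Gaussian vector $\bv G$, we have $\E f_i(\sqrt t\,\bv G)\le e^{-\kappa n}$.

\emph{Rotation:} Fix $\bv w\in\mathcal W_i$ and put $t=\lfloor\|\bv w\|^2\rfloor/n$. If $\bv O$ is a uniformly random orthogonal matrix, then $\bv O^{\mathsf T}\bv w$ is distributed as $\|\bv w\|\bv G/\|\bv G\|$. With probability $1-o(1)$, uniformly in $\bv w$, this vector is within $n^{1/4}$ of $\sqrt t\,\bv G$ and $f_i(\sqrt t\,\bv G)\le e^{-\kappa n/2}$. By \eqref{eq:shift},
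\[
\PP\{f_i(\bv O^{\mathsf T}\bv w)>e^{-\kappa n/5}\}=o(1).
\]
Draw $n^2$ independent copies $\bv O_k$. By Hoeffding's inequality, the fraction of $k$ with $f_i(\bv O_k^{\mathsf T}\bv w)>e^{-\kappa n/5}$ exceeds its mean by $n^{-1/4}$ with probability at most $e^{-2n^{3/2}}$. A union bound gives one choice of the $\bv O_k$ for which this fraction is $o(1)$ for both $i$ and all $\bv w\in\mathcal W_i$.

Set $\bv x_i(k,u)=\bv O_k\bv x_i(u)$, and let $\mathcal L_i(\bv y)$ consist of the messages $\phi_{i,t}(\bv O_k^{\mathsf T}\bv y)$ for all $k$ and $t$. The lists have size $O(n^3)$. Rotations preserve (a), (b) and the law of $\bv V_i$, and we have just verified (c). Lemma~\ref{lem:prune} gives $(R_1,R_2)\in\Cs$. \hfill\IEEEQED

\section{Conclusion}\label{sec:concl}

When each user is received with more power than its jammer, the jammers cost at most half a bit more than white noise does. They can cost strictly more, and they cost nothing more once the transmitters share a short seed. We have not determined $\CC$ for all parameters, a problem that contains the open case $J_1=J_2=0$. Our separation requires one user to have a low signal-to-noise ratio, and we do not know whether $\CC=\Cw$ for every symmetric channel with $S_i>J_i$.

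\appendices

\section{Proof of Lemma~\ref{lem:key}}\label{app:key}

Put $N=1+\eps$, $s=\gamma-1/N$, $\bv M=\bv M(\gamma)$ and $\boldsymbol\xi=\bv B+\bv Z$. Let $\bv G\sim\mathcal N(\bv 0,N\bv I_n)$ and $\bv Z'\sim\mathcal N(\bv 0,\bv I_n)$ be independent of each other and of $(\bv X,\bv B,\bv Z)$. Let $\bv H=\sqrt s\,\bv X+\bv Z'$, and define
\begin{equation}
F(\bv g)=\E\ln\sum_{\bv x}P_{\bv X|\bv H}(\bv x\mid\bv H)\exp\Big(\frac{\ip{\bv x-\bv X}{\bv g}}N-\frac{\|\bv x-\bv X\|^2}{2N}\Big).
\end{equation}
This function is smooth and convex, and its gradient is bounded.

\emph{Step 1: an entropy bound.} Let $q(\cdot\mid\bv H)$ be the conditional density of $\bv X+\bv G$, and let $\varphi$ be the density of $\bv G$. Then $F(\bv g)=\E\ln q(\bv X+\bv g\mid\bv H)-\ln\varphi(\bv g)$. In particular, $\E F(\bv G)=-I(\bv X;\bv X+\bv G\mid\bv H)$. Since $\boldsymbol\xi$ is independent of $(\bv X,\bv H)$ and $\E\|\boldsymbol\xi\|^2\le nN$,
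\[
h(\bv X+\boldsymbol\xi\mid\bv H)\le-\E\ln q(\bv X+\boldsymbol\xi\mid\bv H)\le h(\bv G)-\E F(\boldsymbol\xi).
\]
As $\bv B$ is independent of $\bv H$, it follows that
\begin{align*}
I(\bv B;\bv X+\boldsymbol\xi)&\le h(\bv X+\boldsymbol\xi\mid\bv H)-h(\bv X+\bv Z\mid\bv H)\\
&\le nC(\eps)-\E F(\boldsymbol\xi)-I(\bv X;\bv X+\bv Z\mid\bv H).
\end{align*}
The pairs $(\bv H,\bv X+\bv Z)$ and $(\bv H,\bv X+\bv G)$ are equivalent to single observations of $\bv X$ at signal-to-noise ratios $s+1=\gamma+\eps/N$ and $\gamma$. Thus the hypothesis and the I-MMSE identity give
\begin{equation}\label{eq:s1}
\begin{aligned}
n\bar\eta&\ge\E F(\boldsymbol\xi)-\E F(\bv G)+n\big[\mathcal I(\gamma+\eps/N)-\mathcal I(\gamma)\big]\\
&\ge\E F(\boldsymbol\xi)-\E F(\bv G)+\frac{n\eps}{2N}\mu(\gamma+\eps).
\end{aligned}
\end{equation}

\emph{Step 2: the gradient is nearly linear.} Let $\psi(\bv u)$ be the mean of the law proportional to $P_{\bv X}(\bv x)e^{\ip{\bv x}{\bv u}-\gamma\|\bv x\|^2/2}$. The Jacobian of $\psi$ is the covariance of that law. For $\boldsymbol\zeta\in\RR^n$, define
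\[
\omega(\boldsymbol\zeta)=\E_{\bv X}\big[\psi(\gamma\bv X+\sqrt\gamma\,\boldsymbol\zeta)-\bv X\big].
\]
When $\boldsymbol\zeta$ is standard Gaussian, the bracket is the error of the conditional-mean estimate of $\bv X$ at signal-to-noise ratio $\gamma$. So $\E\,\omega(\boldsymbol\zeta)=\bv 0$, and $\E\|\omega(\boldsymbol\zeta)\|^2\le\tr\bv M$ by Jensen's inequality. Gaussian integration by parts gives $\E\,\omega(\boldsymbol\zeta)\boldsymbol\zeta^{\mathsf T}=\sqrt\gamma\,\bv M$. Hence the Hermite expansion of $\omega$ has no constant term, and its linear term is $\sqrt\gamma\,\bv M\boldsymbol\zeta$.

The posterior mean of $\bv X$ given $\bv H$ and $\bv X+\bv G=\bv y$ is $\psi(\sqrt s\,\bv H+\bv y/N)$. Differentiating $F$ therefore gives
\[
N\nabla F(\bv G)=\E[\omega(\boldsymbol\zeta)\mid\bv G],\qquad\boldsymbol\zeta=\frac{\sqrt s\,\bv Z'+\bv G/N}{\sqrt\gamma}.
\]
The standard Gaussian vectors $\boldsymbol\zeta$ and $\bv G/\sqrt N$ have correlation $\rho=(N\gamma)^{-1/2}$. Conditioning on $\bv G$ multiplies the Hermite component of degree $d$ by $\rho^d$. Consequently,
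\begin{equation}\label{eq:s2}
\nabla F(\bv G)=\frac{\bv M\bv G+\bv r(\bv G)}{N^2},\qquad
\E\|\bv r(\bv G)\|^2\le N^2\rho^4\tr\bv M=\frac{n\mu(\gamma)}{\gamma^2}.
\end{equation}

\emph{Step 3: transportation.} We have
\[
D(P_{\boldsymbol\xi}\|P_{\bv G})\le h(\bv G)-h(\boldsymbol\xi)=nC(\eps)-I(\bv B;\bv B+\bv Z)\le n\bar\eta.
\]
Talagrand's inequality \cite{Talagrand} states that $W_2^2(P,P_{\bv G})\le2ND(P\|P_{\bv G})$ for every law $P$, where $W_2$ is the quadratic Wasserstein distance. So $\boldsymbol\xi$ and $\bv G$ can be coupled so that $\bv\Delta=\boldsymbol\xi-\bv G$ satisfies $\E\|\bv\Delta\|^2\le2Nn\bar\eta$.

By convexity, $F(\boldsymbol\xi)-F(\bv G)\ge\ip{\nabla F(\bv G)}{\bv\Delta}$. Also,
\[
2\ip{\bv M\bv G}{\bv\Delta}=\boldsymbol\xi^{\mathsf T}\bv M\boldsymbol\xi-\bv G^{\mathsf T}\bv M\bv G-\bv\Delta^{\mathsf T}\bv M\bv\Delta.
\]
Take expectations, using $\E\,\boldsymbol\xi\boldsymbol\xi^{\mathsf T}=\bv I_n+\bv K_B$ and $\bv M\preceq\bv I_n$. With \eqref{eq:s2} and Cauchy--Schwarz, this gives
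\[
\frac{2N^2}n\big[\E F(\boldsymbol\xi)-\E F(\bv G)\big]\ge\frac1n\tr(\bv K_B\bv M)-\eps\mu(\gamma)-2N\bar\eta-\frac2\gamma\sqrt{2N\bar\eta\,\mu(\gamma)}.
\]
Combining this with \eqref{eq:s1} and $1\le N\le2$ proves \eqref{eq:key}. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:spread}}\label{app:spread}

Choose $0<\kappa<\min\{R,\delta^2/(4v)\}$, and let $\ell=\lceil Ne^{-\kappa n}\rceil$. If $\ell$ codewords satisfy $\ip{\bv x(u)}{\bv z}>\delta n$, then their sum $\bv s$ has norm greater than $\ell\delta\sqrt n$. For a fixed set of $\ell$ indices and an independent standard Gaussian vector $\bv G$,
\[
\E e^{\|\bv s\|^2/(4\ell v)}=\E e^{\ip{\bv s}{\bv G}/\sqrt{2\ell v}}\le\E e^{\|\bv G\|^2/4}=2^{n/2}.
\]
So $\PP\{\|\bv s\|>\ell\delta\sqrt n\}\le2^{n/2}e^{-\ell\delta^2n/(4v)}$. There are at most $(eN/\ell)^\ell\le e^{\ell(1+\kappa n)}$ such sets, and $\ell\to\infty$. The union bound therefore tends to zero. Applying the conclusion to both $\bv z$ and $-\bv z$ proves the lemma. \hfill\IEEEQED

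\section{Proof of Lemma~\ref{lem:prune}}\label{app:prune}

We decrease $\kappa$ as needed without comment. Delete the exceptional messages in (a) from the sets $\mathcal U_i$ and from the lists. This increases the probabilities in (b) and (c) by a factor of at most four.

\emph{Step 1: no fixed message is often listed.} Remove from $\mathcal L_i(\bv y)$ every $u$ for which
\[
\max_{k'}\,\ip{\bv x_i(k',u)}{\bv y}<\frac n2\big(\sqrt{S_i}+\sqrt{J_i}\big).
\]
Fix $k$ and $\bv w\in\mathcal W_i$, and put $\Delta_i=(\sqrt{S_i}-\sqrt{J_i})/4$. We use (a), (b), the independence of the users, and the Gaussian tail bound for $\bv V_i$. By the definition of $\delta_0$, for any fixed $\bv z$ with $\|\bv z\|^2\le n$, each of the inequalities
\[
\ip{\bv X_i}{\bv Y_i}\ge n\big(\sqrt{S_i}-\Delta_i\big),\qquad
\ip{\bv z}{\bv Y_i}\le n\big(\sqrt{J_i}+\Delta_i\big)
\]
fails with exponentially small probability. The first shows that (c) holds for the reduced lists. The second, applied to the $K$ vectors $\bv z=\bv x_i(k',u)$, shows that
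\begin{equation}\label{eq:light}
\PP\{u\in\mathcal L_i(\bv Y_i)\}\le e^{-\kappa n}\qquad\text{for all }u\in\mathcal U_i,\ k\in[K],\ \bv w\in\mathcal W_i.
\end{equation}

\emph{Step 2: random pruning.} Form $\mathcal B_i\subseteq\mathcal U_i$ by keeping each message independently with probability $\rho=1/(n^2L)$. With probability tending to one,
\begin{equation}\label{eq:size}
\tfrac12\rho|\mathcal U_i|\le|\mathcal B_i|\le2\rho|\mathcal U_i|,\qquad i=1,2.
\end{equation}
Label $\mathcal U_i$ by binary strings of length $O(n)$. Let $\mathcal A_i$ be the family of the $O(n)$ subsets obtained by fixing one bit. For any $u\ne u'$, some $A\in\mathcal A_i$ contains $u$ but not $u'$.

Fix $i$, $k$, $\bv w\in\mathcal W_i$ and $A\in\mathcal A_i$. For $u\notin A$, define
\[
\pi(u)=\rho^{-2}\,\PP\{U_i\in A\cap\mathcal B_i,\ U_j\in\mathcal B_j,\ u\in\mathcal L_i(\bv Y_i)\},\qquad
T_A=\sum_{u\in\mathcal B_i\setminus A}\pi(u).
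\]
Here $\PP$ refers to the original uniform messages and the noise, with the sets $\mathcal B_1,\mathcal B_2$ held fixed.

Condition on $A\cap\mathcal B_i$ and $\mathcal B_j$, and suppose that they have sizes at most $2\rho|\mathcal U_i|$ and $2\rho|\mathcal U_j|$. This determines the numbers $\pi(u)$, while the messages outside $A$ are still kept independently. The bound on the list size gives $\sum_u\pi(u)\le4L$, and \eqref{eq:light} gives $\pi(u)\le\rho^{-2}e^{-\kappa n}$. Thus $T_A$ has conditional mean at most $4/n^2$. By Hoeffding's inequality, it exceeds $5/n^2$ with conditional probability at most
\[
\exp\Big(-\frac{2n^{-4}}{\sum_u\pi(u)^2}\Big)\le\exp\Big(-\frac{\rho^2e^{\kappa n}}{2Ln^4}\Big).
\]
This is doubly exponentially small, and there are only $e^{O(n\ln n)}$ choices of $(i,k,\bv w,A)$. Hence we can fix $\mathcal B_1,\mathcal B_2$ that satisfy \eqref{eq:size} and have $T_A\le5/n^2$ for all these choices.

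\emph{Step 3: the final code.} User $i$ has message set $\mathcal B_i$, whose rate tends to $R_i$. Receiver $i$ outputs the element of $\mathcal L_i(\bv y)\cap\mathcal B_i$ if there is exactly one. An error requires either that the true message is not listed, or that some other $u\in\mathcal B_i$ is listed. In the second case, some $A\in\mathcal A_i$ contains the true message but not $u$.

By \eqref{eq:size}, the new law of the message pair is at most $4\rho^{-2}$ times the old one. So for $\bv w\in\mathcal W_i$ and any $k$ that is not exceptional in (c), the error probability at receiver $i$ is at most
\[
4\rho^{-2}e^{-\kappa n}+4\sum_{A\in\mathcal A_i}T_A=O(1/n).
\]
The exceptional values of $k$ contribute $o(1)$.

Finally, rounding each coordinate toward zero moves any admissible jamming vector into $\mathcal W_i$, by a distance of at most $n^{-1/2}$. This changes the law of $\bv w+\bv V_i$ by at most $n^{-1/2}$ in total variation. The error probability therefore vanishes uniformly over all admissible jamming vectors. \hfill\IEEEQED

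\end{document}
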